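\documentclass[10pt]{article}

\usepackage[hmargin=35mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\bdry}{\partial}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\ess}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Burton--Ozlen theorem \\ on crosscap numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Burton and Ozlen proved that the crosscap number $C(K)$ of a knot is
    realised by a fundamental normal surface in every efficient suitable
    triangulation of the complement, unless it equals $2g(K)$ or $2g(K)+1$.
    We give a short, self-contained proof. It makes a surface normal using
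    one Euler characteristic count and one disc move, and it does not
    consider orientability until the last step.

    With an additional parity argument, the same method determines $C(K)$
    exactly. Jaco, Rubinstein, Spreer and Tillmann achieved this for
    efficient triangulations; our argument applies to any triangulation
    in which a meridian runs along boundary edges.
\end{abstract}

\section{Introduction}

Many algorithms in knot theory work by showing that a best possible
surface occurs in a finite, computable list: the fundamental normal
surfaces of a triangulation. For the genus $g(K)$ of a knot this goes
back to Haken and Schubert \cite{haken,schubert}; see also \cite{hlp}.
The crosscap number $C(K)$, which measures non-orientable spanning
surfaces, is more delicate. The moves that make a surface normal can also
make it orientable, and a non-orientable normal surface can be a sum of
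orientable ones.

Burton and Ozlen \cite[Theorem~4.3]{bo} showed that, in what they call an
efficient suitable triangulation, either a fundamental surface realises
$C(K)$ or else $C(K) \in \{2g(K),\,2g(K)+1\}$. This theorem underlies
their two algorithms that narrow $C(K)$ down to at most two values. Their
proof carries a non-orientable surface through the normalisation
procedure, analyses four kinds of compression, and then examines the
summands of the result. Jaco, Rubinstein, Spreer and Tillmann \cite{jrst}
built on this work to compute $C(K)$ exactly, from either an efficient
suitable or a 0-efficient triangulation. Their starting point is a theorem
of Jaco and Sedgwick \cite{js} on boundary slopes of normal surfaces.

In Sections~\ref{s-anchored} and~\ref{s-fund} we give a shorter proof of
the Burton--Ozlen theorem, which does not call on the normalisation
procedure at all. We take a spanning surface of largest Euler
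characteristic, orientable or not, that meets a meridian once and has
least weight. We keep one component of its intersection with the
2-skeleton, discard the rest of the surface, and fill in with discs. A
single count shows that the topology is unchanged, and a single disc move
shows that the result is normal. These two sections form a complete proof.

Section~\ref{s-exact} goes further, and can be skipped by a reader who
wants only the Burton--Ozlen theorem. It removes both the choice between
two values and the hypothesis of efficiency. The outcome is an algorithm
that computes $C(K)$ from a knot diagram without 0-efficient
triangulations, layerings or boundary slopes.

Several ingredients are borrowed. Meeting a meridional edge exactly once,
and the treatment of summands in Section~\ref{s-fund}, come from
\cite{bo}; the former is akin to Matveev's use of boundary patterns
\cite{matveev}. The reading of \cite{bo} as a statement about surfaces of
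largest Euler characteristic appears in \cite{jrst}. Maximising Euler
characteristic and then minimising weight is a classical strategy, applied
to closed non-orientable surfaces in \cite{bmw,hi}. The disc move is that
of Kneser and Haken \cite{kneser,haken}, and the irregular switches and
disc exchanges of Section~\ref{s-exact} are standard tools
\cite{jo,jt,matveev}. Our contribution is to let the count in
Lemma~\ref{l-normal} replace the analysis of compressions, together with
the cancellation and parity arguments of Section~\ref{s-exact}.

\section{Preliminaries}

We fix our notation here, and refer to \cite{hlp,matveev} for background.

Let $K \subset S^3$ be a knot, and let $M$ be the complement of an open
regular neighbourhood of $K$. The group $H_1(M) \cong \Z$ is generated by
a meridian. Surfaces in $M$ are compact, piecewise linear and properly
embedded, and need not be connected. A \emph{spanning surface} is a
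connected surface with a single boundary curve, whose algebraic
intersection number with a meridian is $\pm1$.

The genus of a spanning surface $F$ is $\frac12(1-\chi(F))$ if $F$ is
orientable, and $1-\chi(F)$ if not. The least values in these two cases
are $g(K)$ and $C(K)$ respectively, except that $C(K)=0$ for the unknot by
convention. Adding a half-twisted band to an orientable spanning surface
gives \emph{Clark's inequality} $C(K) \leq 2g(K)+1$ \cite{clark}.
We write
\[ \chi^* = \max\{\chi(F) : F \text{ is a spanning surface}\} \leq 1. \]

Triangulations are built from tetrahedra by gluing faces in pairs, and need
not be simplicial. When we speak of the edges of a particular tetrahedron
or face, we mean its six or three edges before any gluing.

\begin{defn}
    A \emph{marked triangulation} is a triangulation $\tri$ of $M$ together
    with a meridian $m$ that is a simple closed curve made of boundary
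    edges. Following \cite{bo}, it is \emph{suitable} if it has only one
    vertex, so that $m$ is a single edge and $\bdry M$ consists of two
    triangles. It is \emph{efficient} if it contains no normal 2-sphere.
\end{defn}

All surfaces avoid the vertices of $\tri$ and are transverse to its edges
and faces. The \emph{weight} $w(F)$ is the number of points in which $F$
meets the edges. A surface is \emph{normal} if it meets each tetrahedron
in discs, each of which crosses three or four edges once each (triangles
and quadrilaterals).

We use the following basic facts from Haken's theory
\cite{haken,hlp,matveev}. A normal surface is determined up to normal
isotopy by the number of discs of each type. If $U$ and $V$ are normal
surfaces that do not use different quadrilateral types in any tetrahedron,
then adding these numbers gives a normal surface $U+V$. Euler
characteristic, weight and the number of points on $m$ are all additive
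under this sum. A normal surface is \emph{fundamental} if it is not a sum
of two non-empty normal surfaces. There are finitely many fundamental
surfaces, and they can be listed by a Hilbert basis computation.

\section{Anchored surfaces} \label{s-anchored}

In this section $\tri$ is any marked triangulation.

\begin{defn}
    A surface is \emph{anchored} if it meets $m$ in exactly one point.
    This point is its \emph{anchor}, and the component containing the
    anchor is its \emph{core}. A surface is \emph{extremal} if it is
    connected and anchored, and has Euler characteristic $\chi^*$.
\end{defn}

Every spanning surface can be isotoped so that it is anchored, and so
extremal surfaces exist.

\begin{lemma} \label{l-bound}
    If $F$ is connected and anchored then $\chi(F) \leq \chi^*$.
    Every extremal surface is a spanning surface.
\end{lemma}

\begin{proof}
    The boundary curve through the anchor crosses $m$ once, so these two
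    curves cut the torus $\bdry M$ into a disc. All other boundary curves
    of $F$ lie in this disc. Cap them off, innermost first, pushing the
    caps into the interior of $M$. The result is a spanning surface, and
    each cap raises $\chi$ by one.
\end{proof}

\begin{lemma} \label{l-normal}
    Let $F$ be an extremal surface, of least weight among the extremal
    surfaces homeomorphic to it. Then there is a normal extremal surface
    $F'$ that is homeomorphic to $F$ and meets the faces of $\tri$ in the
    same arcs as $F$. In particular, $w(F')=w(F)$.
\end{lemma}

\begin{proof}
    Intersect $F$ with the 2-skeleton of $\tri$, and let $\Gamma$ be the
    component that contains the anchor. On the boundary of each tetrahedron
    the graph $\Gamma$ appears as a family of disjoint simple closed
    curves, say $k$ curves over all tetrahedra. Span these curves by
    disjoint discs inside their tetrahedra. Together with $\Gamma$, the
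    discs form a connected anchored surface $F'$ with $w(F') \leq w(F)$.

    Now cut $F$ along $\Gamma$. Since $F$ is connected, every piece has at
    least one of the $k$ curves in its boundary. So there are at most $k$
    pieces, each with $\chi \leq 1$, and
    \[ \chi^* = \chi(F) \leq \chi(\Gamma)+k = \chi(F') \leq \chi^*. \]
    Equality forces the pieces to be $k$ discs, and so $F'$ is homeomorphic
    to $F$. By minimality $w(F')=w(F)$, which means that $\Gamma$ contains
    every arc in which $F$ meets a face.

    To prove that $F'$ is normal, it is enough to show that none of the $k$
    curves crosses an edge of its tetrahedron twice. Suppose that one does,
    in a tetrahedron $\Delta$. Choose a segment $\beta$ of an edge of
    $\Delta$ whose two ends lie on the same curve, and which is minimal
    with this property. Any other curve on the sphere $\bdry\Delta$ has
    both ends on the same side of it, so it meets $\beta$ an even number of
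    times, and hence not at all. Join the ends of $\beta$ by an arc
    $\alpha$ across the disc of $F'$ that contains them. The discs of $F'$
    cut $\Delta$ into balls, and $\alpha\cup\beta$ lies on the boundary of
    one of these. It therefore bounds a disc $E \subset \Delta$ with
    $E \cap F' = \alpha$ and $E \cap \bdry\Delta = \beta$. Note that
    $\beta$ is not part of $m$, since $F'$ meets $m$ only once.

    If $\beta$ is interior to $M$, isotope $F'$ across $E$. If $\beta$ lies
    in $\bdry M$, perform surgery along $E$ and keep the core. In the
    latter case the surgery cuts $F'$ along $\alpha$ and raises $\chi$ by
    one. By Lemma~\ref{l-bound} it must split off a piece with
    $\chi \geq 1$, and this piece has boundary, so it is a disc. In both
    cases we obtain an extremal surface homeomorphic to $F$ of weight at
    most $w(F)-2$, a contradiction.
\end{proof}

\section{Fundamental spanning surfaces} \label{s-fund}

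Efficiency is used only through the following observation from \cite{bo}.

\begin{lemma} \label{l-nonpos}
    In an efficient suitable triangulation, every connected normal surface
    that misses $m$ has $\chi \leq 0$.
\end{lemma}

\begin{proof}
    There are no normal spheres, and $S^3$ contains no projective plane,
    so we need only rule out discs. Cutting $\bdry M$ along $m$ leaves an
    annulus made of two triangles. A boundary curve of a normal surface
    that misses $m$ passes through these triangles alternately without
    turning back, and so is a meridian. It is then non-zero in $H_1(M)$,
    and cannot bound a disc.
\end{proof}

We can now prove the main theorem, whose second assertion gives
\cite[Theorem~4.3]{bo}.

\begin{theorem} \label{t-main}
    Every efficient suitable triangulation of the complement of a knot $K$
    contains a fundamental spanning surface $S$ with $\chi(S)=\chi^*$.
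    If $K$ is non-trivial, then either $S$ is non-orientable of genus
    $C(K)$, or else $C(K) \in \{2g(K),\,2g(K)+1\}$.
\end{theorem}

\begin{proof}
    Let $S$ be an extremal surface of least weight. It is spanning by
    Lemma~\ref{l-bound}, and we may take it to be normal by
    Lemma~\ref{l-normal}. Suppose that $S=U+V$ with $U$ and $V$ non-empty.
    Among the components of $U$ and of $V$, one is anchored, say $U_0$, and
    the others miss $m$. The others have $\chi \leq 0$ by
    Lemma~\ref{l-nonpos}, and so $\chi(U_0) \geq \chi(S)$. Then $U_0$ is
    extremal and $w(U_0)<w(S)$, which is impossible. Hence $S$ is
    fundamental.

    No spanning surface has larger Euler characteristic than $S$. So if $S$
    is non-orientable then its genus is $C(K)$. If $S$ is orientable then
    $2g(K) = 1-\chi^* \leq C(K)$, and Clark's inequality completes the
    proof.
\end{proof}

This proof shows that, for a non-trivial knot, any extremal surface gives
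either $C(K)=1-\chi^*$ or $C(K) \in \{1-\chi^*,\,2-\chi^*\}$, according to
whether it is non-orientable or orientable. The two-value algorithms of
\cite{bo} are two ways of finding such a surface.
\begin{itemize}
    \item Their Algorithm~4.4 searches the fundamental surfaces, and this
    succeeds by Theorem~\ref{t-main}.
    \item Their Algorithm~5.4 uses integer programming to maximise $\chi$
    over the anchored normal surfaces with at most $n \cdot 2^{7n+2}$
    quadrilaterals of each type, where $n$ is the number of tetrahedra.
    All fundamental surfaces obey this bound \cite[Lemma~6.1]{hlp}, so the
    maximum is at least $\chi^*$. By Lemmas~\ref{l-bound}
    and~\ref{l-nonpos} the maximum equals $\chi^*$, and the core of any
    maximiser is extremal.
\end{itemize}

\section{An exact algorithm for any marked triangulation} \label{s-exact}

We now return to an arbitrary marked triangulation $\tri$, and make a more
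careful choice of surface.

\begin{defn}
    An extremal surface is \emph{optimal} if it is non-orientable, or if
    all extremal surfaces are orientable.
\end{defn}

Any two optimal surfaces are homeomorphic. By Lemma~\ref{l-normal} we can
therefore fix a normal optimal surface $S$ whose weight is least among all
optimal surfaces. Our aim is to show that $S$ is fundamental.

Until the end of the proof of Theorem~\ref{t-exact}, suppose instead that
$S=U+V$, where $U$ is anchored and $V$ is non-empty and misses $m$. By
moving components from $U$ to $V$ we may assume that $U$ is connected, and
then Lemma~\ref{l-bound} gives $\chi(V) \geq 0$. Note that \emph{any
surface that misses $m$ is orientable}: since $m$ generates $H_1(M)$, each
component has even intersection number with every loop, and so is
two-sided.

We use Haken's geometric description of the sum \cite{haken,jo,matveev}.
After a normal isotopy, $U$ and $V$ meet each face in straight segments
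and cross each other along disjoint circles and arcs. Each of these
\emph{double curves} avoids the edges and meets some face. Because $V$ is
two-sided and $M$ is orientable, four distinct sheets meet along a double
curve $c$, namely $u,u'$ from $U$ and $v,v'$ from $V$. With appropriate
labels, the \emph{regular switch} at $c$ joins $u$ to $v$ and $u'$ to $v'$,
and making the regular switch at every double curve produces $S$. The
\emph{irregular switch} joins $u$ to $v'$ and $u'$ to $v$. Wherever $c$
meets a face, at the crossing of two segments that end on a common edge,
the irregular switch is the one that joins the two half-segments leading
to that edge.

The two seams that $c$ leaves in $S$ are its \emph{traces}. They are joined
by a thin \emph{band} (an annulus or a rectangle) that avoids the edges and
is otherwise disjoint from $S$. For a set $A$ of double curves, let $S_A$
be the result of switching irregularly along $A$ and regularly elsewhere,
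and write $S_c$ for $S_{\{c\}}$. Each $S_A$ is anchored, with
$\chi(S_A)=\chi^*$ and $w(S_A)=w(S)$.

Suppose that $S_A$ is oriented and $c \in A$. Each sheet induces a
direction on $c$, with $u$ opposite to $v'$ and $u'$ opposite to $v$.
This gives the following dichotomy.
\begin{enumerate}
    \item[$(*)$] Either the orientation extends across both traces of $c$
    in $S$, and $v,v'$ induce the same direction on $c$; or it is reversed
    across both traces, and $v,v'$ induce opposite directions.
\end{enumerate}

\begin{lemma} \label{l-irregular}
    Suppose that $A \neq \emptyset$, and that no component of $S_A$ outside
    the core is a sphere or a disc. Then $S_A$ is orientable and $S$ is
    not.
\end{lemma}

\begin{proof}
    We first check the familiar fact that $S_A$ meets some face in an arc
    with both ends on one edge. Let $x$ be a point where a curve of $A$
    meets a face. The two segments through $x$ end on a common edge $yz$;
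    suppose that $r$ segments end on $yz$ in all. Consider the path that
    runs straight from the vertex $y$ to $x$ and then to the vertex $z$,
    perturbed to avoid other crossings. It crosses once each of the other
    $r-2$ segments that end on $yz$. It crosses no remaining segment, since
    such a segment is disjoint from one of the two through $x$, and so has
    $x$, $y$ and $z$ all on one side. At $x$ the path passes through the
    gap opened by the irregular switch. It thus meets $S_A$ only $r-2$
    times, so there cannot be $r$ arcs of $S_A$ separating $y$ from $z$.
    Hence some arc has both ends on $yz$.

    The components of $S_A$ outside the core miss $m$, so they are
    orientable and have $\chi \leq 0$. The core is therefore extremal. If
    it were optimal, then by our choice of $S$ it would carry the whole
    weight of $S_A$. It would then be an optimal surface of least weight
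    containing the arc just found, contrary to Lemma~\ref{l-normal}. So the
    core is extremal but not optimal, which means that it is orientable and
    $S$ is not.
\end{proof}

Call a double curve $c$ \emph{trivial} if $S_c$ has a sphere or disc
component outside its core, and \emph{essential} otherwise. We use the same
words for the traces of $c$, and write $\ess$ for the set of essential
double curves.

\begin{lemma} \label{l-essential}
    Let $c$ be essential. Then:
    \begin{enumerate}[(i)]
        \item every orientation-reversing loop in $S$ crosses the two
        traces of $c$ an odd number of times in total;
        \item neither trace cuts off a disc from $S$ that misses the
        anchor.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By Lemma~\ref{l-irregular} we can orient $S_c$ but not $S$. By $(*)$
    the orientation is reversed across both traces, which proves~(i).

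    Suppose that one trace $t$ cuts off a disc $D$ missing the anchor. An
    orientation-reversing loop crosses $t$ an even number of times, and so
    crosses the other trace $t'$ an odd number of times. Thus $t'$ does not
    separate $S$, and in particular lies outside $D$. Attach the band to
    $D$ and push $D$ off $S$, giving a disc that misses $m$ and meets $S$
    only in $t'$. Surgery along this disc yields a connected anchored
    surface with $\chi>\chi^*$, contrary to Lemma~\ref{l-bound}.
\end{proof}

\begin{lemma} \label{l-trivial}
    Let $c$ be trivial. Then its traces $t,t'$ cut off disjoint discs
    $D_t,D_{t'}$ from $S$ that miss the anchor and have equal weight. One
    of these discs meets its trace in a sheet of $U$, and the other in a
    sheet of $V$.
\end{lemma}

\begin{proof}
    Let $Z$ be a sphere or disc component of $S_c$ outside the core. As $S$
    is connected, every component of $S_c$ contains one of the two new
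    seams, and so $Z$ contains exactly one. If $c$ is a circle then $Z$ is
    closed, since $\bdry S_c=\bdry S$ lies in the core. The seam is
    therefore a circle in a sphere or an arc in a disc, and it divides $Z$
    into two discs. These are $D_t$ and $D_{t'}$; the seam joins a sheet of
    $U$ from one trace to a sheet of $V$ from the other.

    Replace $D_{t'}$ in $S$ by the band together with a parallel copy of
    $D_t$. This gives an optimal surface of weight
    $w(S)-w(D_{t'})+w(D_t)$, so $w(D_t) \geq w(D_{t'})$. The reverse
    inequality holds by symmetry.
\end{proof}

Cutting $S$ along all traces divides it into \emph{patches}, each of which
comes from $U$ or from $V$. Cutting $S$ along the essential traces only
divides it into \emph{regions}. The copies of traces in the boundary of a
piece are called its \emph{sides}.

The discs $D_t$ all miss the anchor, so any two are nested or disjoint.
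By Lemma~\ref{l-essential}(ii) they contain no essential traces. Each
region therefore consists of one patch with some of the discs $D_t$
attached. We call it a \emph{$U$-region} or a \emph{$V$-region} according
to the origin of that patch. Every essential trace has a $U$-region on one
side and a $V$-region on the other, and the anchor lies in a $U$-region.

\begin{lemma} \label{l-regions}
    The set $\ess$ is non-empty, every $V$-region has exactly two sides,
    and every component of $S_\ess$ outside the core has $\chi \leq 0$.
\end{lemma}

\begin{proof}
    For a piece $R$ cut from $S$, let $\iota(R)$ be $\chi(R)$ minus half
    the number of sides of $R$ that are arcs. This quantity is additive
    under gluing sides together, and equals $\chi$ once all sides are
    glued. Let $\varphi$ denote either $w$ or $\iota$. We claim that
    \begin{equation} \label{e-cancel}
        \varphi(V) = \sum_{V\text{-regions } Q} \varphi(Q).
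    \end{equation}
    Take a patch $P$ of $V$, and attach to it all adjacent discs $D_t$ that
    do not contain it. The result $\overline{P}$ is either a $V$-region or
    one of the discs $D_t$, and $\varphi(P)$ equals $\varphi(\overline{P})$
    minus the values of $\varphi$ on the attached discs. Now sum over $P$.
    Consider a trivial double curve, with traces labelled so that $D_t$
    meets $t$ in a sheet of $V$, and $D_{t'}$ meets $t'$ in a sheet of $U$.
    Then $D_t$ occurs once as some $\overline{P}$, and $D_{t'}$ occurs once
    as an attached disc. These terms cancel because
    $\varphi(D_t)=\varphi(D_{t'})$, and \eqref{e-cancel} follows.

    Since $w(V)>0$, equation~\eqref{e-cancel} shows that there is a
    $V$-region. There is also a $U$-region, and so $\ess \neq \emptyset$.

    A region with $\iota>0$ is a disc with just one side. By
    Lemma~\ref{l-essential}(ii), every region that misses the anchor
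    therefore has $\iota \leq 0$. As $S_\ess$ is obtained by regluing the
    regions, its components outside the core have $\chi \leq 0$.

    Finally, $\iota(V)=\chi(V) \geq 0$, so \eqref{e-cancel} forces
    $\iota(Q)=0$ for every $V$-region $Q$. Such a region is orientable
    because $V$ is. It is thus a disc with two arc sides, or an annulus
    with no arc sides. In the latter case both boundary circles are sides,
    since $\bdry S$ is connected and contains the anchor.
\end{proof}

\begin{theorem} \label{t-exact}
    Every marked triangulation of a knot complement contains a fundamental
    optimal surface.
\end{theorem}

\begin{proof}
    We derive a contradiction from $S=U+V$. By Lemmas~\ref{l-irregular}
    and~\ref{l-regions}, $S_\ess$ is orientable and $S$ is not. Choose an
    orientation of $S_\ess$, which orients every region, and an
    orientation-reversing loop $\gamma$ in $S$ transverse to the traces.
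    Let $B \subseteq \ess$ consist of the curves across whose traces the
    orientation is reversed in $S$, as in $(*)$. We make three counts, the
    first two using Lemma~\ref{l-essential}(i).
    \begin{itemize}
        \item \emph{$|\ess|$ is even.} The loop $\gamma$ alternates between
        $U$-regions and $V$-regions, so it crosses essential traces an even
        number of times. Each curve of $\ess$ accounts for an odd number of
        these crossings.

        \item \emph{$|B|$ is odd.} As $\gamma$ reverses orientation, it
        crosses the traces of curves in $B$ an odd number of times. Again
        each curve accounts for an odd number.

        \item \emph{$|\ess \setminus B|$ is even.} Fix an orientation of
        $V$, and call a $V$-region positive if its orientation agrees with
        this one on its defining patch. By $(*)$, an essential curve lies
        outside $B$ precisely when exactly one of its sheets $v,v'$ belongs
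        to a positive region. The total number of such sheets in positive
        regions is even, since each $V$-region has two sides.
    \end{itemize}
    These counts are incompatible, and so $S$ is fundamental.
\end{proof}

\begin{algorithm} \label{a-exact}
    The input is a diagram of a knot $K$.
    \begin{enumerate}
        \item Build a marked triangulation of the complement, for instance
        by removing a derived neighbourhood of $K$ from a triangulation of
        $S^3$ as in \cite[Lemma~7.2]{hlp}.
        \item List the fundamental surfaces that are connected and
        anchored, and let $x$ be the largest Euler characteristic among
        them.
        \item If $x=1$, return $0$. Otherwise, return $1-x$ if some listed
        surface with $\chi=x$ is non-orientable, and $2-x$ if none is.
    \end{enumerate}
\end{algorithm}

\begin{theorem}
    Algorithm~\ref{a-exact} returns $C(K)$.
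\end{theorem}

\begin{proof}
    Lemma~\ref{l-bound} and Theorem~\ref{t-exact} give $x=\chi^*$, so $x=1$
    precisely when $K$ is the unknot. Assume that $K$ is non-trivial. If
    some extremal surface is non-orientable then $C(K)=1-x$, and the list
    contains such a surface by Theorem~\ref{t-exact}. Otherwise
    $C(K)>1-x=2g(K)$, and Clark's inequality gives $C(K)=2-x$.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{t-main} is short because it never tries to keep
a surface non-orientable. The only quantity to protect is Euler
characteristic, and the count in Lemma~\ref{l-normal} does this for all
internal compressions at once. Clark's inequality is used once, at the end,
and the corresponding theorem for knot genus, on which both algorithms of
\cite{bo} also rely, is not needed.

For efficient suitable triangulations, the value returned by
Algorithm~\ref{a-exact} is the one given by \cite[Theorem~1]{jrst}. We have
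not found the statement for arbitrary marked triangulations in the
literature. On the other hand, \cite{jrst} also treats knots in other
closed 3-manifolds and works in quadrilateral coordinates, neither of which
we attempt. We make no claim about running time: small efficient
triangulations remain valuable in practice, although the correctness of the
algorithm does not depend on them.

\small
\begin{thebibliography}{99}

\bibitem{bmw}
B.~A. Burton, A.~de~Mesmay and U.~Wagner,
\emph{Finding non-orientable surfaces in 3-manifolds},
Discrete Comput. Geom. \textbf{58} (2017), 871--888.

\bibitem{bo}
B.~A. Burton and M.~Ozlen,
\emph{Computing the crosscap number of a knot using integer programming and
normal surfaces}, ACM Trans. Math. Software \textbf{39} (2012), no.~1.
Numbering follows arXiv:1107.2382.

\bibitem{clark}
B.~E. Clark, \emph{Crosscaps and knots},
Internat. J. Math. Math. Sci. \textbf{1} (1978), 113--123.

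\bibitem{haken}
W.~Haken, \emph{Theorie der Normalfl\"achen},
Acta Math. \textbf{105} (1961), 245--375.

\bibitem{hlp}
J.~Hass, J.~C. Lagarias and N.~Pippenger,
\emph{The computational complexity of knot and link problems},
J. ACM \textbf{46} (1999), 185--211.

\bibitem{hi}
C.~Hayashi and M.~Iwakura,
\emph{Q-fundamental surfaces in lens spaces}, arXiv:0809.1524.

\bibitem{jo}
W.~Jaco and U.~Oertel,
\emph{An algorithm to decide if a 3-manifold is a Haken manifold},
Topology \textbf{23} (1984), 195--209.

\bibitem{jrst}
W.~Jaco, J.~H. Rubinstein, J.~Spreer and S.~Tillmann,
\emph{Slope norm and an algorithm to compute the crosscap number},
Algebr. Geom. Topol. \textbf{24} (2024), 4307--4351.
Numbering follows arXiv:2108.07599.

\bibitem{js}
W.~Jaco and E.~Sedgwick,
\emph{Decision problems in the space of Dehn fillings},
Topology \textbf{42} (2003), 845--906.

\bibitem{jt}
W.~Jaco and J.~L. Tollefson,
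\emph{Algorithms for the complete decomposition of a closed 3-manifold},
Illinois J. Math. \textbf{39} (1995), 358--406.

\bibitem{kneser}
H.~Kneser,
\emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten},
Jahresber. Deutsch. Math.-Verein. \textbf{38} (1929), 248--260.

\bibitem{matveev}
S.~Matveev, \emph{Algorithmic topology and classification of 3-manifolds},
2nd ed., Springer, Berlin, 2007.

\bibitem{schubert}
H.~Schubert, \emph{Bestimmung der Primfaktorzerlegung von Verkettungen},
Math. Z. \textbf{76} (1961), 116--148.

\end{thebibliography}

\end{document}
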